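# Exact Plasma Frequency of a Momentum Space Josephson Junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin-orbit coupled Bose-Einstein condensate (BEC) in an optical lattice forms a Josephson junction between two momentum states. Its plasma frequency has been measured, but the analytic theory keeps only two plane waves. Here we remove this approximation. For the unbiased junction below its critical lattice strength, we solve the Bogoliubov problem of the full Gross-Pitaevskii equation at every repulsion strength. The plasma frequency is the unique root of an explicit scalar equation. It lies strictly below the two-mode value and remains bounded when that value diverges. At zero bias and the interaction strengths of two recent experiments, the two-mode value is too large by 17% and 39%. We also find the exact sound velocity and prove that self-trapping of lattice-periodic states lasts for all times. At arbitrary detuning and lattice depth, a gap condition yields two-sided bounds on the plasma frequency, in terms of two couplings that merge for weak interactions and for deep lattices.

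***Introduction.***

Two weakly linked superfluids exchange particles at a rate set by their relative phase [1]. Small oscillations of this phase define the plasma frequency, the basic time scale of a Josephson junction. In atomic gases, plasma oscillations and self-trapping were predicted with a two-mode model [2] and observed in double wells [3]. The accuracy of that model has since been improved and tested numerically [4,5].

The two wells can also be the band minima of a spin-orbit coupled BEC, linked by an optical lattice [6,7]. Mukhopadhyay *et al.* [8] observed plasma and regular Josephson oscillations in this system and identified the plasma frequency with the zero quasimomentum Bogoliubov gap. Schimelfenig *et al.* [9] then observed self-trapping and a dynamical phase transition near zero bias. Both works use a two-mode model, which fails for strong lattices [8]. To our knowledge, the gap of the full model has been found only numerically [8,10], and the lattice-induced magnetic transition has been studied variationally and numerically [11].

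In this Letter, we treat the junction with all momentum states and both spin-orbit bands retained. We obtain *i*) the exact plasma frequency and Bogoliubov bands of the unbiased junction below the transition, the self-trapping regime of Ref. [9]; *ii*) upper and lower bounds at any bias and lattice depth; and *iii*) a self-trapping criterion valid for all times.

Our starting point is a state whose density cancels the lattice potential. Such solutions were found for scalar condensates by Bronski *et al.* [12], and spin-orbit coupled versions appear in Ref. [13]. What we add is the solution of the excitation problem. All proofs are in the Supplementary Materials.

***Description of the system.***

We use the uniform one-dimensional Gross-Pitaevskii (GP) model of Ref. [8], in Raman recoil units with $\hbar=1$:

$$
i\partial_t\psi=(H_0+G|\psi|^2)\psi,\qquad
H_0=(p-\sigma_z)^2-\frac{\delta}{2}\sigma_z+\frac{\Omega_R}{2}\sigma_x+2\Omega_L\sin^2(k_Lx). \tag{1}
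$$

Here $p=-i\partial_x$ and $G=gn>0$. Brackets denote spatial averages, $\langle\psi,\psi'\rangle=\langle\psi^\dagger\psi'\rangle$, and the density $\rho=|\psi|^2$ has mean one. The two-mode prediction [8] is

$$
\Delta_2^2=\frac{4K^2}{1-z_0^2}-2KUn\sqrt{1-z_0^2}, \tag{2}
$$

where $z_0$ is the equilibrium imbalance. In terms of the overlap $c$ of the two well spinors, $2K=\Omega_Lc$ and $Un=Gc^2$.

For $\delta=0$ and $0<\Omega_R<4$, one has $c=\Omega_R/4$, and the band minima lie at $\pm\kappa$ with $\kappa=\sqrt{1-c^2}$. Their wavefunctions are

$$
e_\pm=\chi_\pm e^{\pm i\kappa x},\qquad \chi_\pm=\tfrac{1}{\sqrt2}\left(\sqrt{1\pm\kappa},\,-\sqrt{1\mp\kappa}\right)^T .
$$

We call the junction unbiased when $\delta=0$ and $k_L=\kappa$. The same problem arises at any $\delta$ if the lattice moves with velocity $-\delta/2$, as the shift $p\to p-\delta/4$ shows. Define

$$
\Omega_c=Gc,\qquad s=\Omega_L/\Omega_c,\qquad \zeta=\sqrt{1-s^2}.
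$$

For $s<1$ the unbiased junction has exactly two ground states up to a phase. They are

$$
\psi_0=a\,e_++b\,e_-,\qquad a=\sqrt{(1-\zeta)/2},\quad b=\sqrt{(1+\zeta)/2}, \tag{3}
$$

and the state with $a$ and $b$ exchanged. They merge at $\Omega_L=\Omega_c$. The two-mode model therefore gives these ground states exactly. Its plasma frequency is $\Delta_2=Gc^2\zeta$.

***Exact Josephson plasma frequency.***

The excitations of Eq. (3) involve infinitely many momenta. However, the density wave

$$
\delta\rho=\sum_m f_m e^{i(q+2m\kappa)x-i\omega t}+\text{c.c.}
$$

obeys a closed three-term recurrence,

$$
B_{m-1}f_{m-1}+A_mf_m+B_mf_{m+1}=0. \tag{4}
$$

With $k_m=q+(2m+1)\kappa$, the coefficients are

$$
\begin{aligned}
A_m&=G^{-1}+a^2R_{++}(k_m,\omega)+b^2R_{++}(k_m,-\omega)+b^2R_{--}(k_{m-1},\omega)+a^2R_{--}(k_{m-1},-\omega),\\
B_m&=ab\,[R_{+-}(k_m,\omega)+R_{+-}(k_m,-\omega)],
\end{aligned} \tag{5}
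$$

where

$$
R_{\pm\pm}=\frac{(k\pm\kappa)^2+4c^2-\omega}{N},\qquad
R_{+-}=\frac{c\,(k^2-\kappa^2+4-\omega)}{N},\qquad
N=(k^2-\kappa^2-\omega)^2-4\omega . \tag{6}
$$

Away from the poles of these coefficients, the Bogoliubov frequencies at quasimomentum $q$ are exactly those for which Eq. (4) has a nonzero square-summable solution.

At $q=0$ the recurrence splits, and we obtain our central result. Let $E_g=(\sqrt{1+8\kappa^2}-1)^2$ be the band energy at momentum $3\kappa$, measured from the minima.

*For every $G>0$, $0\le\Omega_L<\Omega_c$ and $0<\Omega_R\le2.7$, the unbiased junction has exactly one zero quasimomentum frequency $\Delta$ in $(0,E_g)$. It is the unique solution in that interval of*

$$
\Delta=\frac{Gc^2\sqrt{1-\Omega_L^2/\Omega_c^2}}{1+G\,\Sigma(\Delta)}, \tag{7}
$$

$$
\Sigma(\omega)=\frac{\kappa^2(4+\zeta\omega)}{16-\omega^2}+a^2R_{++}(3\kappa,\omega)+b^2R_{++}(3\kappa,-\omega)
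-\cfrac{B_1^2}{A_2-\cfrac{B_2^2}{A_3-\cdots}} . \tag{8}
$$

*It obeys*

$$
\frac{c^2\zeta}{G^{-1}+\alpha+c^2\zeta/E_g}\le\Delta<\frac{c^2\zeta}{G^{-1}+\kappa^2/2},\qquad
\alpha=\frac{\kappa^2}{4}+\frac{1+3\kappa^2}{16\kappa^4}. \tag{9}
$$

The range of $\Omega_R$ includes the value $2.7$ used in both experiments. For $2.7<\Omega_R<4$ the same statements hold whenever the upper bound in Eq. (9) is below $E_g$.

The numerator of Eq. (7) is the two-mode frequency, and $\Sigma$ contains the effect of all other modes. By Eq. (9), the two-mode value is too large by more than the factor $1+G\kappa^2/2$, however weak the lattice is. As $G\to\infty$ at fixed $s$, $\Delta_2$ diverges while $\Delta$ stays below $2c^2\zeta/\kappa^2$.

The table gives values for $\Omega_R=2.7$ and the interaction strengths of Refs. [8] and [9]. They follow by substitution in Eqs. (7) and (8), with the fraction cut after $A_2$.

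| $G$ | $\Omega_L$ | two-mode $\Delta_2$ | $\Delta$ from Eq. (7) |
|---|---|---|---|
| 0.25 | $\to0$ | 0.114 | 0.098 |
| 0.60 | $\to0$ | 0.273 | 0.197 |
| 0.60 | 0.30 | 0.184 | 0.132 |

As $\Omega_L\to\Omega_c$, the ratio $\Delta/\Delta_2$ tends to $0.856$ for $G=0.25$ and to $0.720$ for $G=0.60$.

This mode is the one seen after a weak detuning quench. Its amplitude in the spin polarization is

$$
M=\frac{16\kappa\,\Omega_L}{\Delta(16-\Delta^2)}\,f_1, \tag{10}
$$

which is nonzero for every $\Omega_L>0$. The identification of the spin oscillation frequency with the Bogoliubov gap [8] thus holds here without truncation.

***Bogoliubov bands and the pseudo-Goldstone mode.***

The plasma mode has $f_m=0$ for all $m\le0$, so every harmonic of its density wave travels in the same direction. Equation (4) also gives the velocity of the gapless branch,

$$
v_s=\kappa\sqrt{2G}\qquad(0\le\Omega_L<\Omega_c). \tag{11}
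$$

This is the known velocity without a lattice [14]. The lattice leaves it unchanged, although the stripe contrast grows from $0$ to $c$.

Equation (9) also fixes the character of the gap. A pseudo-Goldstone mass vanishes with the symmetry-breaking field, as it does when stripes form spontaneously [10]. For spin-independent interactions and zero bias, $\Delta$ instead tends to the finite roton energy at momentum $2\kappa$ [14] as $\Omega_L\to0$. It closes as $(\Omega_c-\Omega_L)^{1/2}$ at the magnetic transition. This behavior was noted in the two-mode model [8], and it now holds at every $G$.

***Arbitrary detuning and lattice depth.***

Now let $\delta$, $k_L$, $\Omega_R$ and $\Omega_L\geq0$ be arbitrary. Let $\psi_0$ minimize the GP energy among Bloch functions of a fixed quasimomentum, with chemical potential $\mu$ and peak density $\rho_{\max}$. We assume that the minimum is nondegenerate apart from the global phase.

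Let $\varepsilon_1\le\varepsilon_2$ be the two lowest eigenvalues of $h=H_0+G|\psi_0|^2-\mu$ on the orthogonal complement of $\psi_0$. Let $\psi_1$ be a normalized eigenfunction for $\varepsilon_1$. Define

$$
I=\langle|\psi_0^\dagger\psi_1|^2\rangle,\qquad J=|\langle(\psi_0^\dagger\psi_1)^2\rangle|,\qquad
\Phi(\gamma)=\sqrt{[\varepsilon_1+\gamma(I-J)]\,[\varepsilon_1+\gamma(I+J)]},
$$

with $\Phi=0$ if the first factor is negative.

*The lowest zero quasimomentum frequency always obeys $\Delta\le\Phi(G)$. If $\Phi(G)<\varepsilon_2$, then*

$$
\Phi\!\left(\frac{G}{1+G\Pi}\right)\le\Delta\le\Phi(G),\qquad
\Pi=\frac{2\rho_{\max}\,\varepsilon_2}{\varepsilon_2^2-\Phi(G)^2}. \tag{12}
$$

If also $\varepsilon_1\ge0$, this gives $(1+G\Pi)^{-1}\le\Delta/\Phi(G)\le1$.

When all functions are truncated to two plane waves, $\Phi(G)$ becomes Eq. (2). The Josephson formula therefore survives in strong lattices, provided that one uses the self-consistent orbitals and a coupling between $G/(1+G\Pi)$ and $G$.

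The condition $\Phi(G)<\varepsilon_2$ holds for small $G$ whenever the second and third single-particle levels are distinct. It also holds at any fixed $G$ in a sufficiently deep lattice, where $\Pi=O(\Omega_L^{-1/4})$.

***Self-trapping for all times.***

We return to the unbiased junction with $s<1$. Consider solutions of Eq. (1) with $\psi(x+\pi/\kappa)=-\psi(x)$, a class that contains the ground states. The imbalance is $z=|\langle e_+,\psi\rangle|^2-|\langle e_-,\psi\rangle|^2$.

*If the energy per atom above the ground state is less than*

$$
E_b=\frac{c^2(1-s)^2}{4\,(G^{-1}+\alpha')},\qquad \alpha'=\alpha+\frac{c\,(1+c/2)(1-s)}{E_g}, \tag{13}
$$

*then $z(t)$ never changes sign.*

The two-mode barrier is Eq. (13) with $\alpha'=0$. A condensate placed entirely in one well has excess energy $Gc^2s^2/4$, so it remains self-trapped forever if $s^2(1+G\alpha')<(1-s)^2$. At $\Omega_R=2.7$ this covers $s\le0.47$ for $G=0.25$ and $s\le0.44$ for $G=0.60$. The two-mode transition lies at $s=1/2$.

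***Conclusion & discussion.***

We have solved the linear dynamics of the unbiased momentum space junction below its transition. The two-mode model gives the correct ground state and critical point, but it overestimates the plasma frequency by an amount that grows without bound with the interaction. A weak quench at $G=0.60$ and $\Omega_L=0.30$ would distinguish the two predictions, about 260 Hz and 360 Hz for $E_R=h\times1.96$ kHz.

Our results concern the uniform mean-field model with spin-independent interactions. The biased measurements of Ref. [8] lie outside the exactly solved regime. Equation (12) addresses them, but we have not evaluated its orbitals or its gap condition at those points. Equation (13) applies to lattice-periodic states and does not exclude the spatial instabilities found in the trapped simulations of Ref. [9].

## Supplementary Materials

***Ground state of the unbiased junction.***

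Let $D=p\sigma_z-c\sigma_x$. Since $D^2=p^2+c^2$,

$$
h\equiv(p-\sigma_z)^2+2c\sigma_x+c^2=(D-1)^2\ge0 .
$$

Its bands are $(\sqrt{k^2+c^2}\mp1)^2$, and its kernel is spanned by $e_\pm$. We work on a ring whose length is any multiple of $2\pi/\kappa$. Put $\rho_0=1+cs\cos2\kappa x$. Completing the square shows that the energy per atom equals a constant plus

$$
\mathcal E=\langle\psi,h\psi\rangle+\tfrac G2\langle(\rho-\rho_0)^2\rangle\ge0. \tag{S1}
$$

This vanishes exactly when $\psi=\phi_+e_++\phi_-e_-$ and $\rho=\rho_0$. Because $\chi_+^\dagger\chi_-=c$, the second condition reads $\phi_-^*\phi_+=s/2$. Normalization then gives Eq. (3) and its partner.

For these states $H_0+G\rho_0-\mu=h$, with $\mu=G+\Omega_L-c^2$. The lattice has dropped out of the mean-field Hamiltonian.

***Three-term recurrence.***

We use the standard density-response form of Bogoliubov theory. Let $T$ be complex conjugation followed by $-\sigma_x$. Then $T^2=1$, $Th=hT$, $T\sigma_z=-\sigma_zT$ and $Te_\pm=e_\mp$. Write

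$$
\psi=e^{-i\mu t}\left[\psi_0+ue^{-i\omega t}+(Tv)e^{i\omega t}\right].
$$

Linearizing Eq. (1) gives

$$
(h-\omega)u=-Gf\psi_0,\qquad (h+\omega)v=-Gf\,T\psi_0,\qquad f=\psi_0^\dagger u+(T\psi_0)^\dagger v . \tag{S2}
$$

These equations imply

$$
\omega(\|u\|^2-\|v\|^2)=\langle u,hu\rangle+\langle v,hv\rangle+G\|f\|^2.
$$

A nonreal $\omega$ would force the right side to vanish. Then $hu=hv=f=0$, and hence $u=v=0$. All frequencies are therefore real.

At momentum $k$, with $y=k^2-\kappa^2$, the resolvent is

$$
R(k,\omega)=[h(k)-\omega]^{-1}=\frac{y+2-\omega+2(k\sigma_z-c\sigma_x)}{(y-\omega)^2-4\omega}.
$$

Equation (6) lists the elements $R_{ij}=\chi_i^\dagger R\chi_j$. They follow from

$$
\chi_\pm^\dagger\sigma_z\chi_\pm=\pm\kappa,\qquad \chi_\pm^\dagger\sigma_x\chi_\pm=-c,\qquad \chi_+^\dagger\sigma_z\chi_-=0,\qquad \chi_+^\dagger\sigma_x\chi_-=-1.
$$

The components of $f\psi_0$ and $fT\psi_0$ at momentum $k_m$ are

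$$
X_m=af_m\chi_++bf_{m+1}\chi_-,\qquad Y_m=bf_m\chi_++af_{m+1}\chi_- .
$$

Away from the poles of $R$, the first two equations in (S2) determine $u$ and $v$ from $f$. The third then says that $f$ is a null vector of the Hermitian form

$$
\mathcal K=G^{-1}\sum_m|f_m|^2+\sum_mL_m,\qquad
L_m=X_m^\dagger R(k_m,\omega)X_m+Y_m^\dagger R(k_m,-\omega)Y_m . \tag{S3}
$$

The matrix of $\mathcal K$ is tridiagonal, with the entries in Eq. (5). This proves Eq. (4).

***Zero quasimomentum gap.***

Take $q=0$ and $0<\omega<E_g$, and note that $E_g<4$. There are no poles in this interval. For $m\ne0,-1$ we have $h(k_m)\ge E_g$, so $L_m\ge0$. At the two minima,

$$
R(\pm\kappa,\omega)=-\frac{P_\pm}{\omega}+\frac{1-P_\pm}{4-\omega},\qquad P_\pm=\chi_\pm\chi_\pm^\dagger . \tag{S4}
$$

On substitution, all terms containing $f_0$ cancel:

$$
L_0+L_{-1}=\left[-\frac{c^2\zeta}{\omega}+\frac{\kappa^2(4+\zeta\omega)}{16-\omega^2}\right]|f_1|^2
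+\left[\frac{c^2\zeta}{\omega}+\frac{\kappa^2(4-\zeta\omega)}{16-\omega^2}\right]|f_{-1}|^2 .
$$

The blocks $m\le-1$, $m=0$ and $m\ge1$ of $\mathcal K$ thus decouple. The first two are positive definite, so a null vector has $f_m=0$ for $m\le0$. The restriction to $m\ge2$ is also positive definite, so $f_1\neq0$.

Eliminating $f_2,f_3,\dots$, we find that a null vector exists exactly when

$$
F(\omega)\equiv\omega\,[G^{-1}+\Sigma(\omega)]=c^2\zeta, \tag{S5}
$$

where

$$
\Sigma=\kappa^2\left[\frac{b^2}{4-\omega}+\frac{a^2}{4+\omega}\right]
+\min_{f_1=1}\Big\{\sum_{m\ge1}L_m+G^{-1}\sum_{m\ge2}|f_m|^2\Big\}. \tag{S6}
$$

Minimizing over sequences of length $1,2,\dots$ gives the successive truncations of Eq. (8). They decrease to Eq. (S6), because the form is bounded and finite sequences are dense. This proves that the continued fraction converges.

*i) Uniqueness.* For $E\ge E_g$, both $\omega/(E-\omega)$ and $\omega/(E+\omega)$ increase with $\omega$. Every term in Eq. (S6), multiplied by $\omega$, is therefore nondecreasing. Hence $F$ is continuous and strictly increasing, with $F(0)=0$.

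*ii) Existence and upper bound.* The Gram determinant of $\chi_\pm$ is $\kappa^2$ and $\det R=1/N$, so $R_{++}R_{--}-R_{+-}^2=\kappa^2/N$. At $k=3\kappa$ we also have $NR_{--}=4-\omega$.

Keep only $L_1$ in the minimum, and minimize its two terms separately over $f_2$. This gives

$$
L_1\ge\kappa^2\left[\frac{a^2}{4-\omega}+\frac{b^2}{4+\omega}\right],\qquad\text{so}\qquad
\Sigma\ge\frac{8\kappa^2}{16-\omega^2}>\frac{\kappa^2}{2}.
$$

Consequently $F>c^2\zeta$ at $\omega=c^2\zeta/(G^{-1}+\kappa^2/2)$, provided that this point is below $E_g$. Equation (S5) then has a root below it.

The proviso holds for all $G$ and $\zeta$ if $2c^2/\kappa^2<E_g$. The left side increases with $c$ and the right side decreases. At $\Omega_R=2.7$ they equal $1.674$ and $1.727$.

*iii) Lower bound.* Take $f_m=0$ for $m\ge2$, and use

$$
\frac{1}{E\mp\omega}\le \frac1E\,\frac{E_g}{E_g-\omega}\qquad(E\ge E_g).
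$$

Since $\alpha=\kappa^2/4+R_{++}(3\kappa,0)$, this gives $\Sigma\le\alpha E_g/(E_g-\omega)$. Equation (S5) then yields $c^2\zeta\,(\Delta^{-1}-E_g^{-1})\le G^{-1}+\alpha$, which completes the proof of Eq. (9).

***Spin signal and sound velocity.***

The coefficient of $e^{-i\omega t}$ in the spin polarization is

$$
M=\langle\sigma_z\psi_0,u\rangle-\langle\sigma_zT\psi_0,v\rangle.
$$

For the plasma mode only the momentum $k=\kappa$ contributes, so

$$
M=-Gab\,f_1\,\chi_+^\dagger\sigma_z[R(\kappa,\Delta)-R(\kappa,-\Delta)]\chi_- .
$$

Equation (S4) gives $\chi_+^\dagger\sigma_zR(\kappa,\omega)\chi_-=-4\kappa c/[\omega(4-\omega)]$. With $2abGc=\Omega_L$ we obtain Eq. (10). The detuning couples to $\sigma_z$, so the linear response to a quench contains $\Delta$ with a weight proportional to $|M|^2$.

For the sound mode, set $\omega=v_sq$ and let $q\to0$ at fixed $v_s>0$. The lower band at $\pm\kappa+q$ has energy $\kappa^2q^2+O(q^3)$. Its spinor has overlap $1+O(q^2)$ with $\chi_\pm$. Hence both $R_{++}(\kappa+q,\pm\omega)$ and $R_{--}(-\kappa+q,\pm\omega)$ equal $\mp1/\omega-\kappa^2/v_s^2+O(q)$. It follows that

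$$
A_0=G^{-1}-2\kappa^2/v_s^2+O(q),\qquad A_{\pm1}=\mp c^2\zeta/\omega+O(1).
$$

The $1/\omega$ terms cancel in $B_0$ and $B_{-1}$, which stay bounded. The block $|m|\ge2$ is bounded and at least $G^{-1}$.

For $\zeta>0$, eliminating all $m\ne0$ therefore changes $A_0$ by only $O(q)$. The resulting continuous function changes sign at $v_s^2=2G\kappa^2+O(q)$, which proves Eq. (11).

***Bounds at arbitrary detuning and depth.***

Consider a perturbation $ue^{-i\omega t}+we^{i\omega t}$ with $u,w\perp\psi_0$. The time-averaged second variation of the energy is

$$
Q=\langle u,hu\rangle+\langle w,hw\rangle+G\|f\|^2,\qquad f=\psi_0^\dagger u+w^\dagger\psi_0 .
$$

It is positive definite by assumption. The Bogoliubov modes are the stationary points of $Q_\omega=Q-\omega(\|u\|^2-\|w\|^2)$. By the Rayleigh principle for this eigenvalue problem, due in this form to Thouless [15], $\Delta$ is the largest $\omega$ for which $Q_\omega\ge0$.

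For $u=\xi_1\psi_1$ and $w=\xi_2^*\psi_1$, with the coupling in $Q$ replaced by $\gamma$, the matrix of $Q_\omega$ is, up to phases,

$$
\begin{pmatrix}\varepsilon_1+\gamma I-\omega&\gamma J\\ \gamma J&\varepsilon_1+\gamma I+\omega\end{pmatrix}. \tag{S7}
$$

For $\omega>0$ it is nonnegative exactly when $\omega\le\Phi(\gamma)$. Taking $\gamma=G$ proves the upper bound.

For the lower bound, write $u=\xi_1\psi_1+u'$ and $w=\xi_2^*\psi_1+w'$, with $u',w'\perp\psi_0,\psi_1$. Split $f=f_{\parallel}+f'$ accordingly. Then $\|f'\|\le\sqrt{\rho_{\max}}\,(\|u'\|+\|w'\|)$. For $0<\omega\le\Phi(G)<\varepsilon_2$, the Cauchy-Schwarz inequality gives

$$
\langle u',(h-\omega)u'\rangle+\langle w',(h+\omega)w'\rangle\ge\|f'\|^2/\Pi .
$$

Moreover,

$$
\frac{\|f'\|^2}{\Pi}+G\|f_\parallel+f'\|^2\ge\frac{G\,\|f_\parallel\|^2}{1+G\Pi}.
$$

Thus $Q_\omega$ is bounded below by Eq. (S7) with $\gamma=G/(1+G\Pi)$. Since $I\ge J$, the function $\Phi$ is nondecreasing, and Eq. (12) follows. If $\varepsilon_1\ge0$, each factor in $\Phi(\gamma)^2$ is at least $\gamma/G$ times its value at $G$. This gives the stated relative error.

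With two plane waves, $I+J=c^2$, $I-J=c^2z_0^2$ and $\varepsilon_1=2K/\sqrt{1-z_0^2}-Un$. These reproduce Eq. (2).

To examine the gap condition, let $\lambda_0\le\lambda_1\le\lambda_2$ be the lowest levels of $H_0$ at the chosen quasimomentum, and let $\varphi$ be its ground state. Using $\varphi$ as a trial state gives $\lambda_0\le\mu\le\lambda_0+G\max|\varphi|^2$. The min-max principle and $I\le\rho_{\max}$ then give

$$
\Phi(G)\le\lambda_1-\lambda_0+2G\rho_{\max},\qquad
\varepsilon_2\ge\lambda_2-\lambda_0-G\max|\varphi|^2,
$$

where the second inequality holds whenever its right side is positive.

Any normalized Bloch function obeys $\max|\psi|^2\le1+(2\pi/k_L)\|(p-\sigma_z)\psi\|$. Both peak densities are therefore controlled by the energy, and the gap condition holds for small $G$ if $\lambda_1<\lambda_2$.

In a deep lattice, the scalar Mathieu levels are asymptotic to $(2j+1)k_L\sqrt{2\Omega_L}$. Each is doubled by spin, and the spin-dependent terms shift them by $o(\Omega_L^{1/2})$. Hence $\lambda_0$ and $\lambda_2-\lambda_0$ are of order $\Omega_L^{1/2}$, while $\lambda_1-\lambda_0=o(\Omega_L^{1/2})$. The peak densities are $O(\Omega_L^{1/4})$. The gap condition therefore holds, with $\Pi=O(\Omega_L^{-1/4})$.

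***Energy barrier.***

Finite-energy solutions of Eq. (1) are continuous in time and conserve the norm and $\mathcal E$. It suffices to show that $z=0$ implies $\mathcal E\ge E_b$.

Write $\psi=\phi+\eta$, where $\phi=\phi_+e_++\phi_-e_-$ and $\eta\perp e_\pm$. Set $\nu=\|\eta\|^2$ and $W=\langle\eta,h\eta\rangle$. All momenta are odd multiples of $\kappa$, so $\nu\le W/E_g$. At $z=0$ we have $|\phi_\pm|^2=(1-\nu)/2$.

The first density harmonic is

$$
\hat\rho=\langle\psi,e^{-2i\kappa x}\psi\rangle
=c\,\phi_-^*\phi_++\langle e^{2i\kappa x}\phi,\eta\rangle+\langle\eta,e^{-2i\kappa x}\phi\rangle+\langle\eta,e^{-2i\kappa x}\eta\rangle .
$$

The functions $e^{\pm2i\kappa x}\phi$ have momenta of opposite signs. After projection off $e_\pm$, each has expectation value $(1-\nu)\alpha/2$ for $h^{-1}$. By the Cauchy-Schwarz inequality, the two middle terms together have modulus at most $\sqrt{\alpha W}$. The last term has modulus at most $\nu$.

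With $\beta=(1+c/2)/E_g$ and $y_0=c(1-s)/2$, we obtain

$$
|\hat\rho-cs/2|\ge y_0-\sqrt{\alpha W}-\beta W .
$$

Equation (S1) gives $\mathcal E\ge W+G|\hat\rho-cs/2|^2$. For any $\tau\ge0$, the inequality $GY^2\ge2\tau Y-\tau^2/G$ then yields

$$
\mathcal E\ge(1-2\tau\beta)W-2\tau\sqrt{\alpha W}+2\tau y_0-\tau^2/G .
$$

Choose $\tau=y_0/(G^{-1}+\alpha')$. Since $\alpha'=\alpha+2\beta y_0$, we have $1-2\tau\beta\ge\alpha/\alpha'$. The terms containing $W$ are then at least $-\tau^2\alpha'$, and

$$
\mathcal E\ge \frac{y_0^2}{G^{-1}+\alpha'}=E_b .
$$

This proves the self-trapping criterion of Eq. (13).

## References

[1] B. D. Josephson, Phys. Lett. **1**, 251 (1962).

[2] A. Smerzi, S. Fantoni, S. Giovanazzi, and S. R. Shenoy, Phys. Rev. Lett. **79**, 4950 (1997).

[3] M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005); S. Levy *et al.*, Nature **449**, 579 (2007).

[4] D. Ananikian and T. Bergeman, Phys. Rev. A **73**, 013604 (2006).

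[5] A. Burchianti, C. Fort, and M. Modugno, arXiv:1607.02908.

[6] J. Hou *et al.*, Phys. Rev. Lett. **120**, 120401 (2018).

[7] T. M. Bersano *et al.*, arXiv:1809.01208.

[8] A. Mukhopadhyay, X.-W. Luo, C. Schimelfenig, M. K. H. Ome, S. Mossman, C. Zhang, and P. Engels, arXiv:2404.13151.

[9] C. Schimelfenig, F. Serrano, C. Halverson, A. Mukhopadhyay, Q. Guan, and P. Engels, arXiv:2510.13056.

[10] G.-Q. Li, X.-W. Luo, J. Hou, and C. Zhang, arXiv:2101.06752.

[11] G. I. Martone, T. Ozawa, C. Qu, and S. Stringari, arXiv:1605.02108.

[12] J. C. Bronski, L. D. Carr, B. Deconinck, and J. N. Kutz, Phys. Rev. Lett. **86**, 1402 (2001); J. C. Bronski *et al.*, arXiv:cond-mat/0010099.

[13] Y.-W. Wei, C. Kong, and W.-H. Hai, arXiv:1902.02003; X. Luo *et al.*, arXiv:2104.09796.

[14] G. I. Martone, Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **86**, 063621 (2012).

[15] D. J. Thouless, Nucl. Phys. **22**, 78 (1961).
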